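\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{From asymptotic expansions to exact random matrix theory in chaotic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semiclassical theory predicts that the scattering matrix of a chaotic cavity agrees with Random Matrix Theory (RMT) to all orders in the inverse number of channels. We determine what this perturbative agreement implies beyond perturbation theory, for $\beta\in\{1,2,4\}$ and point contacts in generic position. It forces the eigenfunctions to obey the Porter--Thomas law exactly. If the cavity contains a diverging number of random impurities, it also forces the scattering matrix to follow the circular ensemble for every fixed number of channels, the proper delay times to follow the Laguerre ensemble, and the levels to follow Wigner--Dyson statistics. For such cavities Berry's conjecture is equivalent to that of Bl\"umel and Smilansky, and implies that of Bohigas, Giannoni and Schmit. A counterexample shows that the impurities cannot be omitted. For a single cavity we prove that Wigner--Dyson statistics follow from the Porter--Thomas law for two boundary conditions at one contact.
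\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A ballistic quantum dot is a cavity, joined to the outside by leads, that an electron crosses without losing phase coherence. If the leads carry $m$ channels in all, transport at energy $E$ is encoded in an $m\times m$ unitary scattering matrix $S(E)$. For two leads with $n_1\ge n_2$ channels, let $t$ be the $n_2\times n_1$ block of $S$ that connects them. The eigenvalues $T_j$ of $tt^*$ are the \emph{transmission eigenvalues}. The eigenvalues $\tau_j$ of the Wigner--Smith matrix $Q=-iS^{-1}dS/dE$ are the \emph{proper delay times}.

Bl\"umel and Smilansky \cite{BS} conjectured that if the classical motion is chaotic, then $S$ is distributed according to the circular ensemble with the appropriate Dyson index $\beta\in\{1,2,4\}$. The $T_j$ then have the Jacobi density
\begin{equation}\label{jac}
\frac1C\prod_jT_j^{\beta(n_1-n_2+1)/2-1}\prod_{j<k}|T_j-T_k|^\beta .
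\end{equation}
If the Hamiltonian of the cavity is modelled by a Gaussian ensemble, the rates $\gamma_j=1/\tau_j$ have the Laguerre density \cite{BFB}
\begin{equation}\label{lag}
\frac1C\prod_j\gamma_j^{\beta m/2}e^{-\beta\tau_{\mathrm H}\gamma_j/2}\prod_{j<k}|\gamma_j-\gamma_k|^\beta ,
\end{equation}
where $\tau_{\mathrm H}$ is the Heisenberg time. Two older conjectures concern the closed cavity. Berry \cite{Berry} proposed that its eigenfunctions are Gaussian, so that their intensities obey the Porter--Thomas law. Bohigas, Giannoni and Schmit \cite{BGS} proposed that its levels have the local statistics of RMT.

The main dynamical evidence for \eqref{jac} and \eqref{lag} comes from sums over classical trajectories, which produce series in $1/m$. Mezzadri and Simm \cite{MS} computed the first three terms of the RMT moments and matched them with these series. They remarked that agreement at every order is not to be taken for granted. At the level of semiclassical diagrams, such agreement is now known for all correlators of the entries of $S$ at one energy \cite{BK,Nov13}.

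A series in $1/m$, however, says nothing on its face about a dot with two channels, or about an individual eigenfunction or level spacing. Terms that are exponentially small in $m$ are invisible to it, and such terms do occur in transport \cite{Nov26}. The purpose of this paper is to find out how much of RMT is determined by the series. The answer is Theorem~\ref{main}:
\begin{itemize}
\item agreement to all orders implies that the eigenfunctions are exactly Gaussian;
\item Gaussian eigenfunctions imply the circular ensembles for every number of channels, once a number of impurities that diverges arbitrarily slowly is present;
\item the circular ensembles at a single energy determine the level statistics and the whole energy dependence of $S$.
\end{itemize}
We assume no local law with a rate, and no bound on the eigenfunctions beyond their normalization. These results are implications between the conjectures. We do not verify the hypothesis for any particular billiard, and our leads are point contacts in generic position.

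The passage from Gaussian Hamiltonians to the circular ensembles is classical \cite{LW,Bro}, and we use the identities of Hua \cite{Hua} that underlie it. The levels are recovered from a large Cauchy matrix in the manner of Borodin and Olshanski \cite{BO}. Stationary Herglotz functions and their Cauchy laws were studied in \cite{MPS,AW}. The idea that Gaussian eigenvectors should produce level repulsion goes back at least to Pechukas \cite{Pec}. Najnudel and Vir\'ag \cite{NV} proved that the sine process is preserved by rank-one perturbations with Porter--Thomas weights. The closest recent result is the theorem of Bourgade and Huang \cite{BH} that the sine process is characterized by its loop equations. Their hypothesis is a hierarchy of identities on the scale of one level spacing. Ours involves only the regime of many open channels, in which resonances overlap strongly. We use neither loop equations nor Dyson Brownian motion.

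The article is organized as follows. Sec.~\ref{s:pre} sets up the problem and states the main theorem. Its three parts are proved in Secs.~\ref{s:pt}, \ref{s:ce} and \ref{s:wd}. Sec.~\ref{s:ind} treats cavities without impurities, and Sec.~\ref{s:con} lists open problems.

\section{Preliminaries}\label{s:pre}

Let $\F=\mathbb R,\mathbb C,\mathbb H$ and $G_n=\mathrm O(n),\mathrm U(n),\mathrm{Sp}(n)$ for $\beta=1,2,4$. Quaternion matrices are identified with complex matrices of twice the size, and Kramers pairs of eigenvalues are counted once. The trace $\tr$ is normalized by $\tr I=1$. A \emph{standard Gaussian} $\phi\in\F$ has i.i.d.\ centred real components and $\E|\phi|^2=1$. Averages over a circular ensemble are written $\av{\cdot}$.

\subsection{Cavities, Contacts and Stubs}
A \emph{cavity} consists of a Hermitian $N\times N$ matrix $H$ over $\F$, a probability space $(X,\mu)$ of contact positions, and maps $v:X\to\F^N$, $b:X\to\mathbb R$ with $\int vv^*d\mu=I$. It may be deterministic or random. If $u_a$ are orthonormal eigenvectors of $H$ with eigenvalues $E_a$, the eigenfunctions $\phi_a(x)=v(x)^*u_a$ are orthonormal in $L^2(\mu)$. For a lattice billiard, $X$ is the set of sites and $v(x)$ is a multiple of the basis vector $e_x$.

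Contacts at $x_1,\dots,x_n$ give Wigner's reaction matrix $K=K_n$ and the scattering matrix $S=S_n$:
\begin{equation}\label{K}
K_{ij}(z)=b(x_i)\delta_{ij}+\frac1\pi\sum_a\frac{\phi_a(x_i)\overline{\phi_a(x_j)}}{E_a-z},\qquad S=\frac{K-i}{K+i}.
\end{equation}
For $\im z\ge0$ we have $\im K\ge0$, so $\|(K+i)^{-1}\|\le1$ and $\|S\|\le1$.

Split $n+m$ contacts into two groups, and terminate the last $m$ with a matrix $C$ of loads. The reaction matrix of the first $n$ becomes
\begin{equation}\label{load}
K^C=A-B(D+C)^{-1}B',\qquad\text{where } K_{n+m}=\begin{pmatrix}A&B\\B'&D\end{pmatrix}.
\end{equation}
At real energies $B'=B^*$. The choice $C=iI$ leaves the $m$ contacts open. Indeed $S=I-2i(K+i)^{-1}$, so the upper left $n\times n$ block $\sigma$ of $S_{n+m}$ satisfies
\begin{equation}\label{open}
K^{iI}=i(1+\sigma)(1-\sigma)^{-1}.
\end{equation}
A real load $c$ at $x$ is a point impurity: it replaces $H$ by $H+v(x)v(x)^*/(\pi(b(x)+c))$. A \emph{stub} is such an impurity with $x$ drawn from $\mu$ and $c$ from the standard Cauchy law. It describes a closed side branch with a uniformly distributed reflection phase.

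\subsection{The Main Result}
Consider a sequence of cavities indexed by $\nu\to\infty$, each with an energy interval $W$ of length $|W|\to\infty$. Choose $E$ uniformly in $W$, and the contacts independently from $\mu$. From now on $z$ is measured from $E$. The levels $\lambda_a=E_a-E$ are labelled in increasing order, with $\lambda_0<0\le\lambda_1$. The sequence is \emph{admissible} if
\begin{itemize}
\item[(A1)] the expected number of $E_a$ in $W$ is at most $(1+o(1))|W|$;
\item[(A2)] for every $n$, $K_n(iy)\to iI$ in probability as $\nu\to\infty$ and then $y\to\infty$.
\end{itemize}
The first condition fixes the unit of energy, so that $\tau_{\mathrm H}=2\pi$. The second says that the energy average of $S$ vanishes, that is, the leads are ideal. By Schwarz's lemma it is enough to check it for integer $y$. We study four properties.
\begin{itemize}
\item[(AO)] \emph{Agreement to all orders.} Let $f$ be a polynomial in the entries of the upper left $4\times4$ block of $S_m(0)$ and their conjugates. For every $p$,
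\[
\limsup_{\nu\to\infty}|\E f-\av f|=O(m^{-p}),\qquad m\to\infty.
\]
\item[(PT)] \emph{Porter--Thomas law.} For every $L$, the distribution of $(\phi_a(x))_{|a|\le L}$ under $\mu$ converges in probability to that of independent standard Gaussians.
\item[(CE)] \emph{Circular ensembles.} For every $n$, $S_n(0)$ converges in law to the circular ensemble.
\item[(WD)] \emph{Wigner--Dyson statistics.} The levels converge in law to $\mathrm{Sine}_\beta$, the scaling limit with unit density of the eigenphases of the circular ensemble.
\end{itemize}
Property (AO) is the semiclassical prediction. The other three express the conjectures of Berry, of Bl\"umel and Smilansky, and of Bohigas, Giannoni and Schmit. Clearly (CE) implies (AO).

Call a sequence \emph{stable} if adding any fixed number of stubs leaves the limiting laws of all the $S_n(0)$ unchanged, along every subsequence.

\begin{theorem}\label{main}
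Let $\beta\in\{1,2,4\}$ and consider an admissible sequence of cavities.
\begin{enumerate}
\item[(a)] \textup{(AO)} implies \textup{(PT)}.
\item[(b)] Suppose \textup{(PT)} holds. If the sequence is stable, it satisfies \textup{(CE)}. In general, there are $M_\nu^*\to\infty$ such that, whenever $M_\nu\to\infty$ and $M_\nu\le M^*_\nu$, the cavities with $M_\nu$ added stubs are admissible and satisfy \textup{(CE)}.
\item[(c)] \textup{(CE)} holds if and only if both \textup{(PT)} and \textup{(WD)} hold.
\end{enumerate}
In particular, for stable sequences \textup{(AO)}, \textup{(PT)} and \textup{(CE)} are equivalent, and each implies \textup{(WD)}.
\end{theorem}

\subsection{Two Examples}\label{ss:ex}
Suppose that the cavity already contains a Poisson number of impurities, with mean $\Lambda_\nu\to\infty$. Their positions are drawn from $\mu$, and their loads $c_j$ from a fixed positive density. Adding a stub multiplies the law of the configuration by $\Lambda_\nu^{-1}\sum_jh(c_j)$, where $h$ is the ratio of the Cauchy density to the given one. This factor tends to $1$ in $L^1$, so the sequence is stable.

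Next, let $U$ be a random $N\times N$ unitary matrix, symmetric if $\beta=1$, whose law is invariant under multiplication by a phase. Write $U=e^{-i\Theta}$ and take
\[
H=\frac N\pi\tan\frac\Theta2,\qquad v(x)=\sqrt N\,e_x,\qquad b=0,\qquad W=[0,\sqrt N].
\]
Then (A1) holds. At $E=0$ the reaction matrix is a submatrix of $i(1+U)(1-U)^{-1}$. If $P$ projects onto the contacts and $P^\perp=1-P$, then
\begin{equation}\label{map}
S=\sum_{t\ge1}S^{(t)},\qquad S^{(t)}=PU(P^\perp U)^{t-1}P.
\end{equation}
By the addition formula for the cotangent, moving to the energy $E+z$ amounts, up to errors that vanish as $N\to\infty$, to multiplying $U$ by $e^{2\pi i(E+z)/N}$. We may therefore set $E=0$.

In this example (A2) follows from (AO). The block $\sigma(iy)$ in \eqref{open} is an average of copies of $\sigma(0)$, so its mean square is $O(1/m)$. Thus $K^{iI}(iy)$ is close to $iI$ when $m$ is large. By \eqref{load} it differs from $K_n(iy)$ by at most $\|B\|\|B'\|$. The entries of $B$ and $B'$ have mean square $O(1/y)$, because the eigenfunctions are orthonormal and the eigenphases have uniform mean density.

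Finally, let $U=\Xi U_0$ for $\beta=2$, or $U=\Xi U_0\Xi$ for $\beta=1$, where $\Xi$ is a diagonal matrix of independent uniform phases. This is the usual network model of a quantum graph. A stub multiplies the amplitude at one site by a further uniform phase, so the sequence is stable. Hence \emph{for every deterministic sequence $U_0$, agreement to all orders implies \textup{(PT)}, \textup{(CE)} and \textup{(WD)}}.

\subsection{Local Limits}
Let $\varpi$ be the law of the sequence $(\phi_a(x))_a$ under $\mu$, and put $\Phi_a=(\phi_a(x_i))_{i\le n}$. Missing labels are filled in with $\lambda_a=\pm\infty$ and $\phi_a=0$. The data $(\lambda,\varpi,\Phi,K)$ are tight. Here sequences carry the product topology, and $K$ that of locally uniform convergence in $\im z>0$. Tightness follows from $\int|\phi_a|^2d\mu\le1$, and from (A2) with Harnack's inequality.

We call a subsequential limit in law a \emph{local limit}. In it we continue to write $x$ for a sample from $\varpi$. Given $(\lambda,\varpi)$, the contacts are independent samples.

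\begin{lemma}\label{lim}
In every local limit of an admissible sequence, the levels are finite, their expected number in an interval is its length, and the $\phi_a$ are orthonormal in $L^2(\varpi)$. The function $K$ is meromorphic and stationary under real translations, and
\begin{equation}\label{rep}
K(z)=\lim_{y\to\infty}\Bigl[iI+\frac1\pi\sum_a\Phi_a\Phi_a^*\Bigl(\frac1{\lambda_a-z}-\frac1{\lambda_a-iy}\Bigr)\Bigr]
\end{equation}
in probability. For $i\ne j$, with convergence in $L^2(\varpi\otimes\varpi)$,
\begin{equation}\label{off}
K_{ij}(z)=\frac1\pi\sum_a\frac{\phi_a(x_i)\overline{\phi_a(x_j)}}{\lambda_a-z}.
\end{equation}
The convergence to the local limit extends to $K$ and its derivative at any fixed real energy.
\end{lemma}

\begin{proof}
By (A1), the limiting expected number of levels in an interval is at most its length. So the levels are locally finite, $\sum_a(1+\lambda_a^2)^{-1}<\infty$, and a given real number is almost surely not a level.

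Convergence of Herglotz functions implies vague convergence of their spectral measures. Hence $K$ has spectral measure $\pi^{-1}\sum_a\Phi_a\Phi_a^*\delta_{\lambda_a}$, and the convergence extends across the real axis away from the levels. Stationarity follows from $|W|\to\infty$. By (A2) the Nevanlinna representation has no linear term, which gives \eqref{rep}.

The measure $\sum_a|\phi_a(x_1)|^2\delta_{\lambda_a}$ is stationary and almost surely non-zero, so there are infinitely many levels on each side of $0$. Its intensity equals $\E\im K_{11}(iy)$ for every $y$, and is at least $1$ by (A2) and Fatou's lemma. On the other hand $\|\phi_a\|\le1$, and the levels have intensity at most $1$. Both bounds are therefore equalities. Convergence of the norms gives uniform integrability, so orthogonality passes to the limit.

By orthonormality the series \eqref{off} converges, and its value at $z=iy$ tends to zero as $y\to\infty$. It agrees with \eqref{rep}.
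\end{proof}

Property (PT) says that in every local limit $\varpi$ is the standard Gaussian product measure. In that case \eqref{rep} becomes
\begin{equation}\label{gauss}
K(z)=g(z)I+\frac1\pi\sum_a\frac{\Phi_a\Phi_a^*-I}{\lambda_a-z}.
\end{equation}
Here $g$ is a scalar Herglotz function determined by the levels, with spectral measure $\pi^{-1}\sum_a\delta_{\lambda_a}$. The entries of the series have mean square $O(1/y)$ at $z=iy$. Hence $g(iy)\to i$ in probability, uniformly over local limits. Moreover $K_n$ is \emph{isotropic}: its law is invariant under conjugation by $G_n$.

\section{From the Expansion to the Eigenfunctions}\label{s:pt}

We prove Theorem~\ref{main}(a). The idea is to write the failure of Gaussianity as a sum of squares, whose mean is a correlator of four channels. Property (AO) makes this mean smaller than any power of $m$, while extracting a single eigenfunction costs only a fixed power.

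Work in a local limit at $z=0$. Open the contacts $x_1,\dots,x_m$ and put $D=K_m(0)$. Define
\[
k_j(x)=\frac1\pi\sum_a\frac{\phi_a(x_j)\overline{\phi_a(x)}}{\lambda_a},\qquad k(x)=(k_j(x))_{j\le m},\qquad\chi(x)=(1+D^2)^{-1/2}k(x).
\]
Let $\mathcal F$ be generated by $\lambda$, $\varpi$ and $x_1,\dots,x_m$. Take four further contacts, and let $\chi_1,\dots,\chi_4$ be the corresponding values of $\chi$. They are i.i.d.\ given $\mathcal F$. Let $1_j$ be the indicator of $|\chi_j|\le2$. We regard $\F^m$ as a real Euclidean space, and form tensor powers over $\mathbb R$.

\begin{lemma}\label{sos}
Assume \textup{(AO)}. Let $r\ge1$, and let $u_1,u_2\in\F$ satisfy $|u_1|^2+|u_2|^2=1$. Put
\[
\Delta=\E\bigl[1_11_2\bigl((\chi_1u_1+\chi_2u_2)^{\otimes r}-\chi_1^{\otimes r}\bigr)\bigm|\mathcal F\bigr].
\]
Then $\E\|\Delta\|^2$ and $\mathbb P(|\chi_1|>2)$ are $O(m^{-p})$ for every $p$.
\end{lemma}

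\begin{proof}
Let $\sigma$ be the block of $S_{m+4}(0)$ belonging to the four new contacts. Taking imaginary parts in \eqref{load} and \eqref{open} gives
\begin{equation}\label{gram}
\Gamma:=(\chi_i^*\chi_j)_{i,j\le4}=(1-\sigma)^{-1}(1-\sigma\sigma^*)(1-\sigma^*)^{-1}.
\end{equation}
In particular, all $|\chi_j|\le2$ when $\|\sigma\|\le1/4$. In the circular ensemble the $2p$-th moment of the Hilbert--Schmidt norm of $\sigma$ is $O(m^{-p})$. This moment is the mean of a polynomial, so (AO) gives
\begin{equation}\label{small}
\E\|\sigma\|^{2p}=O(m^{-p})\quad\text{for every }p.
\end{equation}
The bound on $\mathbb P(|\chi_1|>2)$ follows.

Put $\alpha=\chi_1u_1+\chi_2u_2$ and $\alpha'=\chi_3u_1+\chi_4u_2$. By conditional independence,
\[
\E\|\Delta\|^2=\E[1_11_21_31_4\,F(\Gamma)],
\]
where
\[
F(\Gamma)=(\re\alpha^*\alpha')^r-(\re\alpha^*\chi_3)^r-(\re\chi_1^*\alpha')^r+(\re\chi_1^*\chi_3)^r.
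\]
Each of the four powers equals $(\re(V^*\Gamma V)_{13})^r$ for some $V\in G_4$. Therefore $F$ has mean zero on every conjugation orbit of $G_4$.

By \eqref{gram}, $F(\Gamma)$ is a real analytic function of $\sigma$ for $\|\sigma\|<1$. Let $F_p(\sigma)$ be its Taylor polynomial of degree $2p-1$ at $0$. Conjugation acts linearly on $\sigma$ and commutes with \eqref{gram}. So $F_p$ also has mean zero on every orbit, and $\av{F_p}=0$. Furthermore
\[
|1_11_21_31_4\,F(\Gamma)-F_p(\sigma)|\le C\|\sigma\|^{2p}.
\]
For $\|\sigma\|\le1/4$ this is Taylor's theorem, and otherwise both terms on the left are bounded. Now apply (AO) to $F_p$, and \eqref{small} to the remainder.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(a)}]
Fix $n$ and $w\in\F^n$, padded with zeros, and let $Y(x)=\re w^*k(x)$. This function lies in $L^2(\varpi)$ and does not depend on $m\ge n$. We have $Y=\re w_m^*\chi$, where $w_m=(1+D^2)^{1/2}w$. By \eqref{off} and the law of large numbers over the contacts,
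\[
|w_m|^2=|w|^2+|Dw|^2=O(m)
\]
in probability. Lemma~\ref{sos} thus shows that the scalar product of $\Delta$ with $w_m^{\otimes r}$ tends to zero in probability as $m\to\infty$.

Take $u_1=u_2=2^{-1/2}$, as in P\'olya's characterization of the normal law, and put
\[
\mu_r=\int Y^r\,1(|\chi|\le2)\,d\varpi .
\]
We obtain
\begin{equation}\label{polya}
2^{-r/2}\sum_{j=0}^r\binom rj\mu_j\mu_{r-j}-\mu_0\mu_r\longrightarrow0 .
\end{equation}
Since $\varpi(|\chi|>2)\to0$, we have $\mu_0\to1$ and $\mu_2\to s^2:=\int Y^2d\varpi$. The case $r=1$ of \eqref{polya} gives $\mu_1\to0$. For $r\ge3$ the coefficient of $\mu_0\mu_r$ is $2^{1-r/2}-1\ne0$, and Gaussian moments make the left-hand side vanish. By induction, every $\mu_r$ converges to the corresponding moment of $\mathcal N(0,s^2)$. Pass to a subsequence along which all these limits hold almost surely. The method of moments shows that $Y$ is a centred Gaussian under $\varpi$.

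Next take $r=2$, $|u_1|=1$ and $u_2=0$. This shows that $\re w^*k$ and $\re w^*ku_1$ have the same variance. Let $w$ and $u_1$ range over countable dense sets. Then, almost surely, $k_1,k_2,\dots$ are jointly Gaussian under $\varpi$, and their law is invariant under right multiplication by unit scalars.

By orthonormality and the law of large numbers in $L^2(\varpi)$,
\[
\frac1n\sum_{j\le n}\overline{\phi_a(x_j)}\,k_j\longrightarrow\frac{\overline{\phi_a}}{\pi\lambda_a}.
\]
So the $\overline{\phi_a}$ are jointly Gaussian, with the same invariance. Being orthonormal, they are independent standard Gaussians.
\end{proof}

\section{From the Eigenfunctions to the Circular Ensembles}\label{s:ce}

Throughout this section we assume (PT). Constants are uniform over local limits.

\subsection{Absence of Prompt Reflection}
\begin{lemma}\label{prompt}
Let $\varepsilon_m$ be the supremum of $\E|\tr S_m(0)|^2$ over local limits. Then $\varepsilon_m\to0$.
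\end{lemma}

\begin{proof}
Choose any local limit for each $m$. Fix $\delta>0$ and put $z=i\delta m$. The Herglotz functions $g(m\,\cdot)$ tend to $i$ on the imaginary axis, and hence locally uniformly, in probability. Their spectral measures converge, so $\lambda_{\lfloor sm\rfloor}/m\to s$ for every real $s$. The unit intensity of the levels controls the tails, and we get
\[
m\sum_a\Bigl|\frac1{\lambda_a-z}-\frac1{a-z}\Bigr|^2\longrightarrow0\quad\text{in probability.}
\]
Define $K^\circ$ by \eqref{gauss} with the same Gaussians, but with $\lambda_a=a$ and $g(z)=-\cot\pi z$. Then $m^{-1}\|K_m(z)-K^\circ_m(z)\|_{\mathrm{HS}}^2\to0$ in probability. The resolvent identity gives $\tr S_m(z)-\tr S_m^\circ(z)\to0$.

Resampling one contact changes $S^\circ_m(z)$ by a matrix of bounded rank and norm. By the Efron--Stein inequality, $\tr S^\circ_m(z)$ has variance $O(1/m)$. On the other hand, $\E\tr S_m(\cdot)$ is analytic, translation invariant and zero at $i\infty$, so it vanishes identically. It follows that $\tr S_m(i\delta m)\to0$ in probability.

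By \eqref{rep},
\[
K_m(0)-K_m(z)=\frac1\pi\sum_a\Phi_a\Phi_a^*\Bigl(\frac1{\lambda_a}-\frac1{\lambda_a-z}\Bigr).
\]
The terms with $|\lambda_a|\le\sqrt\delta\,m$ have expected total rank $O(\sqrt\delta\,m)$. The others have expected total trace norm $O(\sqrt\delta\,m)$. Both matrices $(K_m+i)^{-1}$ are contractions, so the resolvent identity yields
\[
\E|\tr S_m(0)-\tr S_m(z)|\le C\sqrt\delta .
\]
Now let $\delta\to0$.
\end{proof}

\subsection{Adding Stubs}
A superscript $[M]$ will indicate that $M$ stubs have been added. For fixed $M$ the new sequence is admissible: (A1) follows from interlacing, and (A2) from \eqref{load}. In a local limit, $K^{[M]}$ is obtained from $K$ by \eqref{load}. It is isotropic, because conjugating the remaining contacts commutes with terminating the stubs.

\begin{lemma}\label{mart}
Let $z=0$ or $z=iy$ with $y>0$. The upper left $n\times n$ block $\sigma$ of $S_m^{[M]}(z)$ satisfies
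\[
\E\|\sigma\|^2\le C_n(\varepsilon_{m+M}+1/m).
\]
\end{lemma}

\begin{proof}
The value $\tr S_j(iy)$ is a Poisson average of values on the real axis. By stationarity, $\E|\tr S_j(z)|^2\le\varepsilon_j$.

Suppose $j$ contacts are open, with scattering matrix $S$. Choose one of them uniformly and turn it into a stub. The new scattering matrix $S'$ is a bounded analytic function of the load $c$ in $\im c>0$. Its Cauchy average is therefore its value at $c=i$, which is $S$ with the chosen row and column deleted. Averaging also over the chosen contact gives $\E[\tr S'\mid S]=\tr S$.

The matrix $S'$ differs from that submatrix by a matrix of bounded rank, so $|\tr S'-\tr S|\le C/j$. Thus $\E|\tr S'|^2\le\E|\tr S|^2+C/j^2$. Summing from $j=m+M$ down to $m+1$, we find
\[
\E|\tr S^{[M]}_m(z)|^2\le\varepsilon_{m+M}+C/m .
\]

For an $m\times m$ contraction $S$ and a Haar orthogonal matrix $O$,
\[
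\E|(O^{T}SO)_{ij}-\delta_{ij}\tr S|^2\le C/m.
\]
The lemma now follows from isotropy. When $\beta=4$ we apply this bound to the four components of $S$, noting that its diagonal $2\times2$ blocks are scalar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(b)}]
Fix $n$, and let $f$ be a continuous function of $S_n^{[M]}(0)$ with $|f|\le1$. Let $h(c_1,\dots,c_m)$ be its conditional expectation given the first $m$ loads. The loads contain $\lfloor M/m\rfloor$ disjoint groups of size $m$. The corresponding conditional expectations are independent and identically distributed. By Bessel's inequality,
\[
\operatorname{Var}h\le\lfloor M/m\rfloor^{-1}.
\]

The eigenvalues of the Cauchy ensemble $\mathcal C_m$ of Appendix~\ref{a:cauchy}, in random order, have a bounded density with respect to $m$ independent Cauchy variables. Replacing the first $m$ loads by these eigenvalues therefore changes $\E f$ by $O_m(M^{-1/2})$. Since $K^{[M-m]}_{n+m}$ is isotropic, we may then conjugate the diagonal matrix of loads by a Haar element of $G_m$ without changing $\E f$. The $m$ contacts are now terminated by a full matrix $C\sim\mathcal C_m$.

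Condition on $K^{[M-m]}_{n+m}(0)$, and let $\sigma$ be the $n\times n$ block of $S^{[M-m]}_{n+m}(0)$. By \eqref{hua} and \eqref{open}, whenever $\|\sigma\|<1$ the matrix $K^C$ has the law $\mathcal P_Z$ with
\[
Z=i(1+\sigma)(1-\sigma)^{-1}.
\]
By Lemmas~\ref{prompt} and \ref{mart}, $\sigma\to0$ in probability as $M\to\infty$ and then $m\to\infty$. Since $\mathcal P_{iI}=\mathcal C_n$, we conclude that
\begin{equation}\label{celim}
\lim_{M\to\infty}\limsup_{\nu\to\infty}\bigl|\E f(S_n^{[M]}(0))-\av f\bigr|=0 .
\end{equation}
For a stable sequence this is (CE).

For the general statement we need (A2) uniformly in $M$. Apply \eqref{load} to $K_{n+m}^{[M]}(iy)$ with $C=iI$. By \eqref{open} and Lemma~\ref{mart}, $K^{iI}$ is close to $iI$ with high probability if $m$ and $M$ are large, whatever the value of $y$. It differs from $K_n^{[M]}(iy)$ by at most $\|B\|\|B'\|$. By Lemma~\ref{lim}, applied to the cavities with $M$ stubs, the entries of $B$ and $B'$ have mean square at most $C/y$. Hence $K_n^{[M]}(iy)\to iI$ in probability when $\nu$, $M$ and $y$ tend to infinity in this order.

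A diagonal argument over $n$, integer $y$ and a countable family of $f$ now gives $M^*_\nu$. Taking $M_\nu^*\le|W|^{1/2}$ preserves (A1).
\end{proof}

\section{Level Statistics and Proper Delay Times}\label{s:wd}

\begin{proposition}\label{levels}
Let $K$ have the form \eqref{gauss}, where the $\Phi_a$ are standard Gaussian vectors independent of the levels and $\sum_a\lambda_a^{-2}<\infty$. If $S_n(0)$ has the law of the circular ensemble for every $n$, then the levels form the process $\mathrm{Sine}_\beta$.
\end{proposition}

\begin{proof}
Consider $n^{-1}K_n(0)$. Given the levels, the part of the series with $|a|>L$ has mean square Hilbert--Schmidt norm at most $C\sum_{|a|>L}\lambda_a^{-2}$, uniformly in $n$. The vectors $n^{-1/2}\Phi_a$ with $|a|\le L$ become orthonormal as $n\to\infty$, and the remaining multiple of $I$ tends to zero. Hence the eigenvalues of $n^{-1}K_n(0)$, away from $0$, converge in probability to the numbers $1/(\pi\lambda_a)$.

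By hypothesis these eigenvalues are $n^{-1}\cot(\theta_j/2)$, where the $\theta_j\in(-\pi,\pi)$ are distributed as the eigenphases of the circular ensemble. So the levels are the limit in law of the points $(n/\pi)\tan(\theta_j/2)$, and thus of the points $n\theta_j/2\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(c)}]
Property (CE) implies (AO), hence (PT) by part (a), and hence (WD) by Proposition~\ref{levels}.

Conversely, (PT) and (WD) determine the law of $K$ through \eqref{rep}. It is therefore enough to exhibit one admissible sequence satisfying (CE). Take
\[
H=\operatorname{diag}(-\nu,\dots,\nu),\qquad W=[0,\sqrt\nu],\qquad b=0,
\]
and let $v$ be a standard Gaussian vector. This sequence is admissible and satisfies (PT). Now add stubs and apply part (b).
\end{proof}

\begin{corollary}\label{cor}
Under \textup{(CE)}, the function $S_n(\cdot)$ converges in law to the same limit as for the Gaussian ensembles. In particular, the transmission eigenvalues and proper delay times have the limiting laws \eqref{jac} and \eqref{lag}. For bounded continuous $f$, the energy average
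\[
\frac1{|W|}\int_Wf(S_n(E),Q_n(E))\,dE
\]
converges in probability to its RMT value. Thus the conclusion holds for individual cavities, for most choices of impurities and contacts.
\end{corollary}

\begin{proof}
The Gaussian ensembles, rescaled at the centre of the spectrum, are admissible and satisfy (PT) and (WD). They therefore have the same local limit, for which \eqref{lag} was derived in \cite{BFB}.

The process $\mathrm{Sine}_\beta$ is mixing, and remains so when marked with independent vectors $\Phi_a$. So the limiting $K$ is ergodic. Up to $O(L/|W|)$, the average over $W$ is an average of averages over intervals of length $L$. Let $\nu\to\infty$ and then $L\to\infty$, and apply the mean ergodic theorem.
\end{proof}

\section{Cavities without Impurities}\label{s:ind}

\subsection{The Expansion Alone Does Not Fix the Levels}
We use the alternative circular unitary ensemble of Tao \cite{Tao}, whose scaling limit was studied by Lagarias and Rodgers \cite{LR}.

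\begin{proposition}\label{acue}
For $\beta=2$ there is an admissible sequence satisfying \textup{(AO)} and \textup{(PT)}, but neither \textup{(WD)} nor \textup{(CE)}.
\end{proposition}

\begin{proof}
In the second example of Sec.~\ref{ss:ex}, take
\[
U=e^{i\alpha}V\operatorname{diag}(\zeta_1,\dots,\zeta_N)V^*.
\]
Here $\alpha$ is uniform and $V$ is Haar unitary. The $\zeta_j$ are $2N$-th roots of unity, chosen with probability proportional to $\prod_{j<k}|\zeta_j-\zeta_k|^2$.

A polynomial of degree at most $N$ in $U$ and at most $N$ in $\overline U$ has the same mean as in the CUE. Indeed, average it over $V$ and multiply by the squared Vandermonde. The result is a Laurent polynomial in the $\zeta_j$ with all exponents in $(-2N,2N)$. Its averages over the roots of unity and over the circle coincide.

Let $f$ be a monomial of degree $d$, and put $L=\lfloor N/2d\rfloor$. The series \eqref{map} is the Fourier series in $\alpha$ of a unitary matrix. Let $\widetilde S$ be its de la Vall\'ee Poussin mean, whose multipliers are $1$ for $t\le L$ and $0$ for $t\ge2L$. Then $\|\widetilde S\|\le3$, and $f(\widetilde S)$ has the same mean in both ensembles. By Parseval's identity,
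\[
\E\|S-\widetilde S\|_{\mathrm{HS}}^2\le m-\sum_{t\le L}\E\|S^{(t)}\|^2_{\mathrm{HS}} .
\]
The right-hand side is also the same in both ensembles. By Appendix~\ref{a:cue} it is at most $m^2e^{-(m-1)/(2d+2)}$ for large $N$.

When $U$ is in the CUE, so is $S$, by \eqref{hua}. Hence (AO) holds, with exponentially small errors. Admissibility follows as in Sec.~\ref{ss:ex}, and (PT) from Theorem~\ref{main}(a). In a local limit all differences of levels lie in $\frac12\mathbb Z$. So (WD) fails, and with it (CE).
\end{proof}

\subsection{Two Boundary Conditions}
There is nevertheless a criterion that involves only one cavity and one contact. Let $R$ be a stationary random meromorphic Herglotz function. Suppose that its poles have finite intensity and that $R(iy)\to i$ in probability. The entry $K_{11}$ of any local limit is an example. Changing the boundary condition at the contact replaces $R$ by
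\[
R_\theta=\frac{R\cos\theta+\sin\theta}{\cos\theta-R\sin\theta}.
\]
Wigner \cite{Wig} considered $R$-functions whose statistics are unaffected by this change.

Write the spectral measure of $R$ as $\pi^{-1}\sum_aw_a\delta_{\lambda_a}$. Say that $R$ is of \emph{Porter--Thomas type} if, given the poles, the $w_a$ are independent and distributed as $|\phi|^2$ for a standard Gaussian $\phi\in\F$.

\begin{theorem}\label{two}
If $R$ and $R_\theta$ are both of Porter--Thomas type for one $\theta\notin\pi\mathbb Z$, then the poles of $R$ form the process $\mathrm{Sine}_\beta$.
\end{theorem}

We do not assume that the poles of $R$ and of $R_\theta$ have the same law.

\begin{proof}
Multiply the $\sqrt{w_a}$ by independent uniform unit scalars, and use them as the first components of vectors $\Phi_a$. Let the other components be independent standard Gaussians. Then \eqref{rep} defines a stationary isotropic $K$ of the form \eqref{gauss}, with $K_{11}=R$. Fix $n\ge2$.

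Let $J=\operatorname{diag}(e^{i\theta},1,\dots,1)$, and let $\widehat K$ be the reaction matrix of $JSJ$. Put $d=\cos\theta-R\sin\theta$. For $j,l\ge2$,
\[
\widehat K_{11}=R_\theta,\qquad\widehat K_{j1}=\frac{K_{j1}}d,\qquad\widehat K_{1l}=\frac{K_{1l}}d,\qquad\widehat K_{jl}=K_{jl}+\frac{K_{j1}K_{1l}\sin\theta}d .
\]
The poles at the $\lambda_a$ cancel. The new poles $\hat\lambda_b$ solve $R=\cot\theta$, and their vectors are
\[
\widehat\Phi_b=\sqrt{\pi/R'(\hat\lambda_b)}\,\bigl(1/\sin\theta,\;K_{21}(\hat\lambda_b),\dots,K_{n1}(\hat\lambda_b)\bigr)^T .
\]
Condition on the $\lambda_a$ and on the first components of the $\Phi_a$. For $j\ge2$ the variables $K_{j1}(\hat\lambda_b)$ are then Gaussian and independent for different $j$. Their covariance is
\[
\frac1{\pi^2}\sum_a\frac{w_a}{(\lambda_a-\hat\lambda_b)(\lambda_a-\hat\lambda_{b'})}=\delta_{bb'}\frac{R'(\hat\lambda_b)}\pi ,
\]
because $R(\hat\lambda_b)=R(\hat\lambda_{b'})$. So the last $n-1$ components of the $\widehat\Phi_b$ are independent standard Gaussians, independent of $R_\theta$.

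The squares of the first components are the weights of $R_\theta$. By hypothesis, after right multiplication by independent uniform unit scalars, the $\widehat\Phi_b$ are standard Gaussian vectors independent of the $\hat\lambda_b$. Also $\widehat K(iy)\to iI$, so $\widehat K$ is given by \eqref{rep}. Hence it is isotropic.

Thus both $S=S_n(0)$ and $JSJ$ have laws invariant under $G_n$. Consider the compact group generated by $G_n$-conjugations and the maps $S\mapsto e^{iY}Se^{iY}$, with $Y$ Hermitian over $\F$. Its Lie algebra is $\mathfrak k\oplus\mathfrak p$, where $\mathfrak k$ is that of $G_n$ and $\mathfrak p$ consists of the $iY$. The stabilizer of the law of $S$ has a Lie algebra that contains $\mathfrak k$ and its conjugate by $J^{-1}$.

Let $X\in\mathfrak k$ generate the real rotations of the first two contacts. Its conjugate is
\[
X\cos\theta\pm i\sin\theta\,(e_1e_2^T+e_2e_1^T).
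\]
So the stabilizer's Lie algebra contains a non-zero traceless element of $\mathfrak p$. The group $G_n$ acts irreducibly on the traceless Hermitian matrices, so it contains all such elements.

Let $\Pi(S)$ be the product of the $n$ eigenvalues of $S$. The transformations just found act transitively on each level set of $\Pi$. The law of $S$ is therefore determined by that of $\Pi(S)$. Now $\Pi$ is a determinant or a Pfaffian, so $\Pi(S(z))^j$ is bounded and analytic, and tends to zero at $i\infty$ for $j\ge1$. By stationarity its mean is zero, so $\Pi(S)$ is uniform on the circle. The circular ensemble has the same two properties, and must be the law of $S$. Proposition~\ref{levels} completes the proof.
\end{proof}

\section{Conclusions and Outlook}\label{s:con}

The $1/m$ expansion of the scattering matrix leaves no freedom in the local law of the eigenfunctions. It does leave freedom in the levels, as Proposition~\ref{acue} shows, but any diverging number of stubs removes it. Consequently, for a disordered cavity or a random-phase network, a rigorous derivation of the semiclassical series would prove RMT for every number of channels, and Wigner--Dyson statistics as well.

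Such a derivation for a chaotic billiard remains open. It would be useful to know whether finitely many orders suffice for stable sequences, and in particular whether the weak localization term alone does. We have not treated Andreev billiards, where the energy is pinned to a symmetry point and stationarity is lost. Wide leads, whose channels are not independent samples, also require a new argument.

\appendix
\section{Cauchy Ensembles}\label{a:cauchy}

The Cauchy ensemble $\mathcal C_n$ is the law on Hermitian $n\times n$ matrices over $\F$ with density proportional to $\det(1+C^2)^{-(\beta(n-1)+2)/2}$. It is invariant under $G_n$. The matrix $(C-i)/(C+i)$ is distributed according to the circular ensemble. The eigenvalues of $C$ are $\cot(\theta_j/2)$, where the $\theta_j$ have density proportional to $\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^\beta$.

For $Z=X+iY$ with $X,Y$ Hermitian over $\F$ and $Y>0$, the Poisson kernel $\mathcal P_Z$ is the law of $X+Y^{1/2}CY^{1/2}$ with $C\sim\mathcal C_n$. We need two standard facts \cite{Hua,Bro}. If $C\sim\mathcal P_Z$, then
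\[
-C^{-1}\sim\mathcal P_{-Z^{-1}},\qquad A+BCB^*\sim\mathcal P_{A+BZB^*},
\]
for Hermitian $A$ and $B$ of full row rank. Combining them, for Hermitian $D$ and $C\sim\mathcal C_m$,
\begin{equation}\label{hua}
A-B(D+C)^{-1}B^*\sim\mathcal P_Z,\qquad Z=A-B(D+i)^{-1}B^* .
\end{equation}
The second fact also shows that a principal submatrix of a Cauchy matrix is Cauchy.

\section{Long Paths in the CUE}\label{a:cue}

Let $U$ be Haar distributed on $\mathrm U(N)$, let $P$ have rank $m$, and let $a,b$ be contacts. Put $A=P^\perp+\epsilon e_be_a^*$. Then $tS^{(t)}_{ab}$ is the derivative of $\Tr(AU)^t$ at $\epsilon=0$.

The power sum $\Tr(AU)^t$ is an alternating sum of Schur functions $s_\kappa(AU)$ over hooks $\kappa$ of size $t$. Schur orthogonality gives
\[
\E|\Tr(AU)^t|^2=\sum_\kappa\frac{s_\kappa(AA^*)}{s_\kappa(1^N)},\qquad AA^*=P^\perp+|\epsilon|^2e_be_b^*,
\]
where only hooks with at most $N$ rows occur. Taking the coefficient of $|\epsilon|^2$ and using the branching rule,
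\[
p_m(t):=\E|S^{(t)}_{ab}|^2=\frac1{t^2}\sum_\kappa\sum_\rho\frac{s_\rho(1^{N-m})}{s_\kappa(1^N)} .
\]
Here $\rho$ runs over the partitions obtained by removing one box from $\kappa$.

By the hook content formula, each non-zero ratio $s_\rho(1^{N-m})/s_\rho(1^{N-1})$ is a product of $t-1$ positive factors, each at most $1-(m-1)/(N+t)$. Hence
\[
p_m(t)\le p_1(t)\exp\Bigl(-\frac{(m-1)(t-1)}{N+t}\Bigr).
\]
Unitarity gives $\sum_tp_1(t)=1$. Therefore
\[
\sum_{t>L}\E\|S^{(t)}\|_{\mathrm{HS}}^2\le m^2\exp\Bigl(-\frac{(m-1)L}{N+L+1}\Bigr).
\]

\begin{thebibliography}{99}
\bibitem{AW} M. Aizenman and S. Warzel, \emph{On the ubiquity of the Cauchy distribution in spectral problems}, Probab. Theory Related Fields \textbf{163} (2015), 61--87.
\bibitem{BK} G. Berkolaiko and J. Kuipers, \emph{Combinatorial theory of the semiclassical evaluation of transport moments I}, J. Math. Phys. \textbf{54} (2013), 112103.
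\bibitem{Berry} M. V. Berry, \emph{Regular and irregular semiclassical wavefunctions}, J. Phys. A \textbf{10} (1977), 2083--2091.
\bibitem{BS} R. Bl\"umel and U. Smilansky, Phys. Rev. Lett. \textbf{60} (1988), 477; \textbf{64} (1990), 241.
\bibitem{BGS} O. Bohigas, M.-J. Giannoni and C. Schmit, Phys. Rev. Lett. \textbf{52} (1984), 1--4.
\bibitem{BO} A. Borodin and G. Olshanski, \emph{Infinite random matrices and ergodic measures}, Comm. Math. Phys. \textbf{223} (2001), 87--123.
\bibitem{BH} P. Bourgade and J. Huang, \emph{Loop equations characterize random matrix statistics}, arXiv:2607.07617.
\bibitem{Bro} P. W. Brouwer, \emph{Generalized circular ensemble of scattering matrices for a chaotic cavity with nonideal leads}, Phys. Rev. B \textbf{51} (1995), 16878.
\bibitem{BFB} P. W. Brouwer, K. M. Frahm and C. W. J. Beenakker, Phys. Rev. Lett. \textbf{78} (1997), 4737; Waves Random Media \textbf{9} (1999), 91.
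\bibitem{Hua} L. K. Hua, \emph{Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains}, Amer. Math. Soc., 1963.
\bibitem{LR} J. C. Lagarias and B. Rodgers, \emph{Higher correlations and the Alternative Hypothesis}, arXiv:1905.12123.
\bibitem{LW} C. H. Lewenkopf and H. A. Weidenm\"uller, Ann. Phys. \textbf{212} (1991), 53.
\bibitem{MPS} P. A. Mello, P. Pereyra and T. H. Seligman, Ann. Phys. \textbf{161} (1985), 254.
\bibitem{MS} F. Mezzadri and N. J. Simm, \emph{Moments of the transmission eigenvalues, proper delay times and random matrix theory II}, J. Math. Phys. \textbf{53} (2012), 053504.
\bibitem{NV} J. Najnudel and B. Vir\'ag, \emph{The bead process for beta ensembles}, arXiv:1904.00848.
\bibitem{Nov13} M. Novaes, \emph{A semiclassical matrix model for quantum chaotic transport}, J. Phys. A \textbf{46} (2013), 502002.
\bibitem{Nov26} M. Novaes, \emph{Semiclassical theory of transport}, arXiv:2604.13193.
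\bibitem{Pec} P. Pechukas, Phys. Rev. Lett. \textbf{51} (1983), 943.
\bibitem{Tao} T. Tao, \emph{The alternative hypothesis for unitary matrices}, blog post, 2019.
\bibitem{Wig} E. P. Wigner, \emph{On the statistical distribution of the widths and spacings of nuclear resonance levels}, Proc. Cambridge Philos. Soc. \textbf{47} (1951), 790--798.
\end{thebibliography}
\end{document}
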